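\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Localizing subcategories of $\Sp_{k,n}$ without the nilpotence theorem}
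\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heard showed that the localizing and the colocalizing subcategories of
$K(k)\vee\cdots\vee K(n)$-local spectra are both classified by the subsets of
$\{k,\ldots,n\}$. We give a short proof, valid at all primes, which uses none of
the nilpotence, periodicity, thick subcategory, or smash product theorems. Their
place is taken by one finite spectrum, cut out of a smash power of a complex
projective space using the Steinberg module. The bound on cohomological dimension
used in the proof also gives a quick derivation of Heard's vanishing line in the
local Adams spectral sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and integers $0\le k\le n$, and let $\Sp_{k,n}$ be the category of
spectra that are local with respect to the wedge $K(k)\vee\cdots\vee K(n)$ of
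Morava $K$-theories. The extreme cases are the $E(n)$-local category ($k=0$) and
the $K(n)$-local category ($k=n$), whose localizing and colocalizing subcategories
were determined by Hovey and Strickland \cite{HS99}. Heard extended their
classification to all $k$ \cite[Theorem 1.1]{Heard}.

\begin{thm}[Heard]\label{thm:main}
The localizing subcategories of $\Sp_{k,n}$ are in order preserving bijection with
the subsets of $\{k,\ldots,n\}$, and so are the colocalizing subcategories. The
assignments $\cC\mapsto\cC^\perp$ and $\cU\mapsto{}^\perp\cU$ are mutually inverse
bijections between localizing and colocalizing subcategories.
\end{thm}

Heard's proof is a reduction to the local-global principle of
\cite[Proposition 6.18]{HS99}. That principle rests on the Hopkins--Ravenel smash
product theorem \cite[Chapter 8]{Rav92}, which needs the thick subcategory theorem
and therefore the nilpotence theorem. The classification has since been placed
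within the theory of stratification \cite{BHS,BCHSZ}. In particular, Barthel,
Castellana, Heard, Sanders and Zou show that the localization at a wedge of Morava
$K$-theories is stratified, in their sense, exactly when the wedge is finite and
omits $K(\infty)$. Some finiteness input is thus unavoidable. As far as we know,
every earlier proof obtains it from the smash product theorem.

We show that the classical finiteness of the virtual cohomological dimension of the
Morava stabilizer groups is enough. Besides the nilpotence theorem and its
consequences, the proof dispenses with finite spectra of positive type, towers of
Moore spectra, monochromatic layers, and convergence arguments for spectral
sequences.

\subsection{Contents of the paper}
Theorem \ref{thm:main} follows formally from one assertion: if $X\in\Sp_{k,n}$ and
$F(K(i),X)=0$ for $k\le i\le n$, then $X=0$. We prove this in three steps.
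\begin{enumerate}
\item There is a finite spectrum $Y$ with $K(i)_*Y\ne0$ for all $i$ such that the
comodule $E(n)_*Y$ has finite injective dimension.
\item A finite injective resolution builds $Y$ from $E(n)$-modules and an acyclic
spectrum. Since $E(n)$ is built from Morava $K$-theories, $F(Y,X)=0$.
\item As $Y$ is finite, $F(Y,X)=DY\wedge X$. The K\"unneth theorem now shows that
$X$ is acyclic, hence zero.
\end{enumerate}
Section \ref{sec:comodules} contains the algebra needed for (1), and $Y$ is
constructed in Section \ref{sec:steinberg}. When $p>n+1$ one can take $Y=S^0$ and
skip that section. Steps (2) and (3), and the classification, are in Section
\ref{sec:classification}.

The spectrum $Y$ is a variant of the one used by Hopkins and Ravenel, and the idea
of splitting a smash power by an idempotent of the symmetric group is due to Jeff
Smith \cite[Section 8.3 and Appendix C]{Rav92}. Our argument is shorter than theirs
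in three places. They arrange freeness over subgroups of order $p$ of the stabilizer
group, and need a further cohomological argument to pass to the whole group. We use
the Steinberg module for a large field $\bF_q$, which is free over the entire finite
group through which the stabilizer group acts, so Shapiro's lemma suffices. Next, a
finite injective resolution replaces the analysis of the Adams tower. Finally, they
pass from $Y$ to the sphere by the thick subcategory theorem, whereas we need only
step (3). We do not claim a new proof of the smash product theorem. The point is
that the classification needs less.

In Section \ref{sec:vanishing}, which is not needed for Theorem \ref{thm:main}, we
use the same algebra to reprove \cite[Theorem 1.2]{Heard}. Here $E_n$ is Morava
$E$-theory.

\begin{thm}[Heard]\label{thm:vanishing}
Assume that $p-1$ divides no integer $h$ with $\max(k,1)\le h\le n$. Then the
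$E_2$-term $E_2^{s,t}=H^s\big(\pi_tL_{k,n}(E_n^{\wedge\bullet+1})\big)$ of the
$E_n$-Adams spectral sequence for the unit of $\Sp_{k,n}$ is zero for $s>n^2+n-k$.
\end{thm}

The original proof writes $E_2^{s,t}$ as an inverse limit over Moore spectra and
appeals to a finiteness statement to remove a $\varprojlim^1$-term. We use
successive approximation in a complete filtration instead.

\subsection*{Conventions and notation}
We write $\Sp$ for the $\infty$-category of $p$-local spectra,
$L_{k,n}\colon\Sp\to\Sp_{k,n}$ for the localization, and $\cQ=\{k,\ldots,n\}$.
Limits and function spectra in $\Sp_{k,n}$ are those of $\Sp$, while colimits are
obtained by applying $L_{k,n}$. A (co)localizing subcategory is a thick subcategory
closed under colimits (respectively limits); it is not assumed to be a (co)ideal. We
set
\[
\cC^\perp=\{X\mid F(Z,X)=0\text{ for all }Z\in\cC\},\qquad
{}^\perp\cU=\{X\mid F(X,Z)=0\text{ for all }Z\in\cU\}.
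\]
As usual $K(0)=H\bQ$, $v_0=p$, and $I_h=(v_0,\ldots,v_{h-1})$. The case $n=0$ is
linear algebra over $\bQ$, so we assume $n\ge1$.

We use freely that a $K(i)$-module is $K(i)$-local and is a wedge of suspensions of
$K(i)$. We also use the following facts from \cite[Theorem 2.1]{Rav84}:
$K(i)\wedge K(j)=0$ for $i\ne j$, and $E(n)$ has the same acyclic spectra as
$K(0)\vee\cdots\vee K(n)$.

\subsection*{Acknowledgments}
Several ingredients besides Smith's construction are borrowed. Proposition
\ref{prop:bound} is the chromatic argument of Hovey and Sadofsky
\cite[Theorem 5.1]{HSa}, also used by Heard. Finite injective resolutions at large
primes are familiar from the work of Bousfield and Franke; see \cite{Pst}. Lemma
\ref{lem:idempotent} is known in the theory of tilting modules (see \cite{BK}), and
the pairing computed in its proof is from James \cite[Section 10]{James}. Lemma
\ref{lem:E} contains a form of W\"urgler's splitting \cite{Wur}. The formal
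deduction in Section \ref{sec:formal} follows the pattern of
\cite{HS99,BIK,Heard}. We include proofs of all of these.

\section{Comodules and cohomological dimension}\label{sec:comodules}
In this section we recall three classical algebraic theorems and deduce two bounds
from them.

\subsection{Classical results}
\begin{nota}
Let $E=E(n)$, $A=E_*=\bZ_{(p)}[v_1,\ldots,v_n,v_n^{-1}]$, and $\Gamma=E_*E$. Unless
stated otherwise, a comodule is a graded $\Gamma$-comodule. We write
$H^s(M)=\Ext^{s,*}_\Gamma(A,M)$. This is computed by the cobar complex, and so
commutes with filtered colimits. The ideal $I_h$ is invariant and $v_h$ is invariant
modulo $I_h$. In particular, $v_h$ acts by a comodule map on any comodule killed by
$I_h$.
\end{nota}

\begin{thm}[Landweber, Hovey--Strickland]\label{thm:landweber}
Every comodule is the union of its subcomodules that are finitely generated over
$A$. Each of these has a finite filtration by subcomodules whose quotients are
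suspensions of the comodules $A/I_h$, $0\le h\le n$.
\end{thm}
See \cite[Section 1.4]{Hov04} for the first statement and \cite[Theorem D]{HS05} for
the second.

\begin{nota}
Let $\kappa=\overline{\bF}_p$. For $h\ge1$, the map $BP_*\to\kappa$ sending $v_h$ to
$1$ and all other $v_i$ to $0$ classifies the Honda formal group law of height $h$.
Let $S_h$ be its profinite group of strict automorphisms $g(x)=x+\cdots$. If $N$ is a
$BP_*BP$-comodule, then
\[
N(h)=\kappa\otimes_{BP_*}N
\]
is a discrete representation of $S_h$, and $N\mapsto N(h)$ is a symmetric monoidal
functor on evenly graded comodules.
\end{nota}

\begin{thm}[Morava, Miller--Ravenel, Hovey--Sadofsky]\label{thm:morava}
Let $1\le h\le n$ and let $N$ be a $BP_*BP$-comodule. Then
$H^s(v_h^{-1}A/I_h\otimes_{BP_*}N)=0$ if and only if the continuous cohomology group
$H^s(S_h;N(h))$ is zero.
\end{thm}
Indeed, \cite[Theorem E]{Hov02} identifies the first group with $\Ext$ over the
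Morava stabilizer algebra, and extension of scalars to $\kappa$ turns that algebra
into the continuous functions on $S_h$ \cite[Sections 6.1 and 6.2]{Rav86}.

\begin{thm}[Lazard, Serre]\label{thm:lazard}
The group $S_h$ is a pro-$p$ group with a torsion-free open subgroup, and is itself
torsion-free if $p-1$ does not divide $h$. Every torsion-free open subgroup of $S_h$
has cohomological dimension $h^2$.
\end{thm}
This is the theorem of \cite{Laz,Ser} on compact $p$-adic analytic groups, applied
to $S_h$; see \cite[Section 6.2]{Rav86}.

\subsection{Two bounds}
\begin{prop}\label{prop:bound}
Let $0\le j\le n$, and let $N$ be a $BP_*BP$-comodule which is a free
$BP_*/I_j$-module. Suppose that $H^s(S_h;N(h))=0$ whenever $s>h^2$ and
$\max(j,1)\le h\le n$. Then $H^s(A\otimes_{BP_*}N)=0$ for $s>n^2+n-j$.
\end{prop}
\begin{proof}
For $j\le h\le n$ put $M_h=A/I_h\otimes_{BP_*}N$. We have $H^s(v_h^{-1}M_h)=0$ for
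$s>h^2$. For $h\ge1$ this is Theorem \ref{thm:morava}, and for $h=0$ it holds because
$\bQ\otimes\Gamma=\bQ\otimes A\otimes A$.

We show by descending induction that $H^s(M_h)=0$ for $s>n^2+n-h$. The case $h=n$
holds because $v_n$ is a unit in $A$. For $h<n$, freeness gives an exact sequence
\[
0\to M_h\to v_h^{-1}M_h\to M_h/v_h^\infty\to0,
\]
in which the last term is an increasing union of finite extensions of suspensions of
$M_{h+1}$. If $s>n^2+n-h$, then $H^{s-1}(M_h/v_h^\infty)=0$ by induction and
$H^s(v_h^{-1}M_h)=0$. Hence $H^s(M_h)=0$.
\end{proof}

\begin{lem}\label{lem:injdim}
If $M$ is a comodule with $H^s(M)=0$ for all $s>c$, then $M$ has injective dimension
at most $c+n$.
\end{lem}
\begin{proof}
The exact sequences $0\to\Sigma^{|v_h|}A/I_h\to A/I_h\to A/I_{h+1}\to0$ give
$\Ext_\Gamma^{s,*}(A/I_h,M)=0$ for $s>c+h$. By Theorem \ref{thm:landweber},
$\Ext_\Gamma^{s,*}(P,M)=0$ for $s>c+n$ and every finitely generated $P$. The
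$(c+n)$-th cosyzygy $J$ of $M$ therefore has $\Ext^1_\Gamma(P,J)=0$ for all such
$P$. The finitely generated comodules generate and are closed under quotients, so
$J$ is injective by Baer's criterion.
\end{proof}

\section{A finite spectrum of finite injective dimension}\label{sec:steinberg}
At small primes $S_h$ contains torsion, and Proposition \ref{prop:bound} does not
apply to $BP_*$. In this section we find a finite spectrum to whose homology it does
apply.

\subsection{The Steinberg summand}
Let $m\ge2$, let $q$ be a power of $p$, and let $V=\kappa^m$. Put
\[
\lambda=(q-1)(m-1,m-2,\ldots,1,0),\qquad d=\lambda_1+\cdots+\lambda_m,
\]
and let $\St$ be the Weyl module of $GL_m(\kappa)$ with highest weight $\lambda$.
Any rational representation generated by a highest weight vector of weight $\lambda$
is a quotient of $\St$ \cite[II.2.13]{Jan}. We need two further standard facts.
\begin{enumerate}
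\item[(a)] (Steinberg) The module $\St$ is simple, and is projective as a
representation of the finite group $SL_m(\bF_q)$. See \cite{Ste},
\cite[II.3.18]{Jan} and \cite[Chapter 9]{Hum}.
\item[(b)] (Schur--Weyl duality) The map
$\kappa[\Sigma_d]\to\End_{GL_m(\kappa)}(V^{\otimes d})$ is surjective
\cite[Theorem 4.1]{dCP}.
\end{enumerate}

\begin{lem}\label{lem:idempotent}
There is an idempotent $e\in\bZ_{(p)}[\Sigma_d]$ with $eV^{\otimes d}\cong\St$ as
representations of $GL_m(\kappa)$.
\end{lem}
\begin{proof}
Index the tensor factors by the boxes $(i,j)$, $1\le j\le\lambda_i$, of the Young
diagram of $\lambda$. The standard basis of $V^{\otimes d}$ is then the set of
fillings of the diagram by $1,\ldots,m$. Declare this basis orthonormal, so that
$\langle gx,y\rangle=\langle x,g^Ty\rangle$ for $g\in GL_m(\kappa)$. Let $f_0$ be
the filling with $i$ throughout row $i$. Let $u$ be its antisymmetrization along the
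columns, and let $u'$ be obtained from $u$ by reversing each row. Both are highest
weight vectors of weight $\lambda$, so by (a) they generate submodules $P$ and $P'$
isomorphic to $\St$.

We claim that $\langle u,u'\rangle=1$. The filling $f_0$ has coefficient $1$ in both
vectors. Suppose that $f$ occurs in both. It has exactly one entry $1$ in each
column, both before and after the rows are reversed. Summing over the $\lambda_1$
boxes $(i,j)$ in which $f$ has a $1$, we get
\[
\sum(\lambda_i+1)=\sum j+\sum(\lambda_i+1-j)=\lambda_1(\lambda_1+1).
\]
Since $\lambda_i<\lambda_1$ for $i>1$, these boxes make up the first row. Deleting
that row and repeating the argument gives $f=f_0$, which proves the claim.

The orthogonal complement of $P'$ is a submodule of codimension $\dim\St$ which does
not contain $u$. As $P$ is simple, it is a complement to $P$. By (b), the projection
onto $P$ lifts to an idempotent of the finite-dimensional algebra
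$\kappa[\Sigma_d]$.

It remains to change coefficients. Conjugate idempotents cut out isomorphic
representations, and $\bF_p$ is a splitting field for $\Sigma_d$, so we may take our
idempotent in $\bF_p[\Sigma_d]$. Lift it to an idempotent
$\epsilon\in\bZ_p[\Sigma_d]$. Since $\bQ[\Sigma_d]$ is a product of matrix algebras
over $\bQ$, we have $\epsilon=a\epsilon_0a^{-1}$ for an idempotent
$\epsilon_0\in\bQ[\Sigma_d]$ and a unit $a\in\bQ_p[\Sigma_d]$. Replacing $a$ by a
sufficiently close rational unit gives an idempotent $e\in\bZ_{(p)}[\Sigma_d]$
congruent to $\epsilon$ modulo $p$.
\end{proof}

\subsection{The spectrum \texorpdfstring{$Y$}{Y}}
\begin{prop}\label{prop:Y}
There is a dualizable $Y\in\Sp$ such that $K(i)_*Y\ne0$ for all $i$ and $E_*Y$ has
finite injective dimension.
\end{prop}
\begin{proof}
Let $W=\Sigma^\infty\mathbb{CP}^m$. The representation $(BP_*W)(h)$ is dual to
$x\kappa[x]/(x^{m+1})$, on which $S_h$ acts by substitution of power series. Its
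kernel is
\[
U_h=\{g\in S_h\mid g(x)\equiv x \bmod x^{m+1}\}.
\]
As $m$ grows, these open subgroups form a neighborhood basis of the identity. By
Theorem \ref{thm:lazard} we can fix $m\ge2$ so that $U_1,\ldots,U_n$ are
torsion-free. Identify each $(BP_*W)(h)$ with $V=\kappa^m$. The groups $S_h/U_h$ for
$1\le h\le n$ are then finite $p$-subgroups of $GL_m(\kappa)$, so they all lie in
$SL_m(\bF_q)$ for some $q$.

Take $d$ and $e$ as in Lemma \ref{lem:idempotent}, and let $Y=eW^{\wedge d}$ be the
retract of $W^{\wedge d}$ defined by $e$. It is dualizable. Since $W$ has only even
cells, $\Sigma_d$ permutes the factors of $BP_*(W^{\wedge d})=(BP_*W)^{\otimes d}$
without signs. Hence $BP_*Y$ is free of rank $\dim\St>0$, which gives
$K(i)_*Y\ne0$ for all $i$, and
\[
(BP_*Y)(h)\cong eV^{\otimes d}\cong\St.
\]
By (a), this representation is projective, and so free, over the $p$-group
$S_h/U_h$. It is therefore coinduced from a trivial representation of $U_h$.
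Shapiro's lemma and Theorem \ref{thm:lazard} give $H^s(S_h;(BP_*Y)(h))=0$ for
$s>h^2$. By Proposition \ref{prop:bound} with $j=0$ we have $H^s(E_*Y)=0$ for
$s>n^2+n$, and Lemma \ref{lem:injdim} applies.
\end{proof}

\section{Localizing and colocalizing subcategories}\label{sec:classification}
We first show that the Morava $K$-theories generate $\Sp_{k,n}$, and then deduce the
classification.

\subsection{Generation by Morava \texorpdfstring{$K$}{K}-theories}
Since $S^0$ generates $\Sp$, a localizing subcategory of $\Sp$ is closed under
smashing with arbitrary spectra.

\begin{lem}\label{lem:E}
A localizing subcategory $\cT\subseteq\Sp$ containing $K(0),\ldots,K(n)$ contains
$E$.
\end{lem}
\begin{proof}
We regard $E$, $E/I_h$ and $B_h=v_h^{-1}E/I_h$ as $MU$-modules. They admit unital
products over $MU$ \cite[Chapter V]{EKMM}, \cite{Str}. The cofiber of
$E/I_h\to B_h$ is a colimit of finite extensions of suspensions of $E/I_{h+1}$, and
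$E/I_{n+1}=0$. So it is enough to show that $B_h\in\cT$ for $0\le h\le n$. This is
clear for the rational spectrum $B_0$. Let $h\ge1$.

First, any comodule $M$ which is killed by $I_h$, and on which $v_h$ is bijective,
is free over $\pi_*B_h=v_h^{-1}A/I_h$. Indeed, if $M\ne0$, then by Theorem
\ref{thm:landweber} it contains a suspension of some $A/I_j$, and the hypotheses
force $j=h$. Thus $M$ has a subcomodule which is a suspension of $v_h^{-1}A/I_h$.
The quotient satisfies the same hypotheses, and transfinite induction proves
freeness.

By invariance, the elements $v_0,\ldots,v_{h-1}$ of $A$ are zero in the nonzero ring
$E_*K(h)$, and $v_h$ is a unit there. Hence $E_*K(h)$ is free over $\pi_*B_h$.
Moreover, $v_0,\ldots,v_{h-1}$ act by null maps on the $MU$-module $E\wedge K(h)$,
so $B_h\wedge K(h)$ is a sum of $2^h$ suspensions of $E\wedge K(h)$. It follows that
the $B_h$-module $B_h\wedge K(h)$ has nonzero free homotopy, and so is a nonempty
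wedge of suspensions of $B_h$. It lies in $\cT$, and hence so does $B_h$.
\end{proof}

\begin{lem}\label{lem:resolution}
Let $\cT\subseteq\Sp$ be a localizing subcategory containing $E$ and all $E$-acyclic
spectra. If $E_*Z$ has finite injective dimension, then $Z\in\cT$.
\end{lem}
\begin{proof}
For an injective comodule $J$, Brown representability gives a spectrum $G$ with
$[Z',G]\cong\Hom_\Gamma(E_*Z',J)$ naturally in $Z'$, and the resulting map
$E_*G\to J$ is an isomorphism \cite[Theorem 1.5]{Dev}. The unit $G\to E\wedge G$ is
injective on $E$-homology, so the identity of $J$ extends over $E_*(E\wedge G)$.
Thus $G$ is a retract of $E\wedge G$, and $G\in\cT$.

Now choose a finite injective resolution of $E_*Z$, with first term $J$, and realize
$E_*Z\hookrightarrow J$ by a map $Z\to G$. Its cofiber has $E$-homology $J/E_*Z$,
which is zero or has a shorter injective resolution. By induction the cofiber lies
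in $\cT$, and therefore so does $Z$.
\end{proof}

\begin{thm}\label{thm:generation}
If $X\in\Sp_{k,n}$ and $F(K(i),X)=0$ for all $i\in\cQ$, then $X=0$. Consequently, a
localizing subcategory of $\Sp_{k,n}$ containing $K(k),\ldots,K(n)$ is all of
$\Sp_{k,n}$.
\end{thm}
\begin{proof}
Let $\cT=\{Z\in\Sp\mid F(Z,X)=0\}$. Since $X$ is local, $\cT$ contains the
$E$-acyclic spectra and the $K(i)$ with $i\notin\cQ$. It contains the other $K(i)$
by assumption. By Lemmas \ref{lem:E} and \ref{lem:resolution}, it contains the
spectrum $Y$ of Proposition \ref{prop:Y}. Thus $DY\wedge X=F(Y,X)=0$. But
$K(i)\wedge DY$ is a nonempty wedge of suspensions of $K(i)$, so $K(i)\wedge X=0$
for all $i$. As $X$ is local, $X=0$.

For the second statement, the localizing subcategory generated by
$K(k),\ldots,K(n)$ is coreflective, because $\Sp_{k,n}$ is presentable. We have just
shown that its right orthogonal is zero, so it is the whole category.
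\end{proof}

\subsection{The classification}\label{sec:formal}
\begin{defn}
For $X\in\Sp_{k,n}$ let
\[
\supp X=\{i\in\cQ\mid K(i)\wedge X\ne0\},\qquad
\cosupp X=\{i\in\cQ\mid F(K(i),X)\ne0\}.
\]
For $\sigma\subseteq\cQ$, let $\cC_\sigma=\{X\mid\supp X\subseteq\sigma\}$ and
$\cU_\sigma=\{X\mid\cosupp X\subseteq\sigma\}$. These are localizing and
colocalizing subcategories, respectively.
\end{defn}

\begin{rem}\label{rem:fields}
Both $K(i)\wedge X$ and $F(K(i),X)$ are $K(i)$-modules. A nonzero $K(i)$-module has
a suspension of $K(i)$ as a retract. It is a wedge of suspensions of $K(i)$, and is
also a retract of their product, since a map of $K(i)$-modules which is injective on
homotopy splits. So a localizing or colocalizing subcategory of $\Sp_{k,n}$ contains
a given nonzero $K(i)$-module, for $i\in\cQ$, if and only if it contains $K(i)$.
\end{rem}

The following is the precise form of Theorem \ref{thm:main}.

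\begin{thm}\label{thm:classification}
The maps $\sigma\mapsto\cC_\sigma$ and $\sigma\mapsto\cU_\sigma$ are order
isomorphisms from the subsets of $\cQ$ to the localizing and the colocalizing
subcategories of $\Sp_{k,n}$, respectively. Moreover,
$\cC_\sigma^\perp=\cU_{\cQ\setminus\sigma}$ and
${}^\perp\cU_\sigma=\cC_{\cQ\setminus\sigma}$.
\end{thm}
\begin{proof}
For $i\ne j$ we have $K(i)\wedge K(j)=0$, and hence $F(K(j),K(i))=0$. Thus
$\supp K(i)=\cosupp K(i)=\{i\}$ for $i\in\cQ$, and both maps are order embeddings.

Let $\cC$ be localizing and put $\sigma=\{i\in\cQ\mid K(i)\in\cC\}$. If $X\in\cC$,
then $L_{k,n}(Z\wedge X)\in\cC$ for every spectrum $Z$, because the $Z$ with this
property form a localizing subcategory of $\Sp$ containing $S^0$. Taking $Z=K(i)$
and using Remark \ref{rem:fields} gives $\supp X\subseteq\sigma$. Conversely,
suppose $\supp X\subseteq\sigma$. By the same remark, the localizing subcategory
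\[
\{Z\in\Sp_{k,n}\mid L_{k,n}(Z\wedge X)\in\cC\}
\]
contains $K(i)$ for all $i\in\cQ$. By Theorem \ref{thm:generation} it contains
$L_{k,n}S^0$, so $X\in\cC$. Hence $\cC=\cC_\sigma$.

Let $\cU$ be colocalizing and put $\sigma=\{i\in\cQ\mid K(i)\in\cU\}$. The functor
$F(-,X)$ takes colimits to limits, and $F(L_{k,n}S^0,X)=X$. The previous paragraph
therefore applies with $F(Z,X)$ in place of $L_{k,n}(Z\wedge X)$, and gives
$\cU=\cU_\sigma$.

In particular, $\cC_\sigma$ and $\cU_\sigma$ are generated by the $K(i)$ with
$i\in\sigma$, as a localizing and a colocalizing subcategory respectively. So
$X\in\cC_\sigma^\perp$ exactly when $F(K(i),X)=0$ for all $i\in\sigma$, that is,
when $X\in\cU_{\cQ\setminus\sigma}$. Likewise $X\in{}^\perp\cU_\sigma$ exactly when
$K(i)^*X=0$ for all $i\in\sigma$. Since $K(i)^*X$ is the dual of $K(i)_*X$, this
means $X\in\cC_{\cQ\setminus\sigma}$.
\end{proof}

\begin{rem}
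Nothing in this section requires $\cQ$ to be an interval. The same proof works for
the localization at any finite wedge of Morava $K$-theories of finite height.
\end{rem}

\section{The vanishing line}\label{sec:vanishing}
In this section we prove Theorem \ref{thm:vanishing}. As in \cite{Heard}, we regard
$E_n$ as a commutative algebra in $\Sp$. It has the same acyclic spectra as $E(n)$.
We begin with a standard description of the localization of an $E_n$-module; compare
\cite{GM}.

\begin{lem}\label{lem:completion}
If $M$ is an $E_n$-module with flat homotopy groups, then $\pi_*L_{k,n}M$ is the
$I_k$-adic completion of $\pi_*M$.
\end{lem}
\begin{proof}
Let $P$ be any $E_n$-module, and write $P/I_k$ for the iterated cofiber of
$v_0,\ldots,v_{k-1}$. On $K(h)_*P$ the element $v_i$ acts by zero if $i<h$ and
invertibly if $i=h$. So $K(h)\wedge P/I_k$ vanishes for $h<k$, while for
$k\le h\le n$ it vanishes if and only if $K(h)\wedge P$ does. Since $E_n$-modules
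are $E(n)$-local, we conclude that $P/I_k=0$ if and only if $L_{k,n}P=0$.

Put $\widehat M=\varprojlim_jM/(v_0^j,\ldots,v_{k-1}^j)$. The map $M\to\widehat M$
is an equivalence modulo $I_k$, and hence after applying $L_{k,n}$. If
$L_{k,n}Z=0$, then $(E_n\wedge Z)/I_k=0$, and so $F(Z,M/I_k)$, which is a suspension
of $F_{E_n}((E_n\wedge Z)/I_k,M)$, is zero. Thus $M/I_k$ is local. Each stage of the
tower is a finite extension of suspensions of $M/I_k$, so $\widehat M$ is local too,
and $\widehat M=L_{k,n}M$. By flatness the tower has homotopy groups
$\pi_*M/(v_0^j,\ldots,v_{k-1}^j)$ with surjective transition maps, and the result
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $C^\bullet=\pi_*(E_n^{\wedge\bullet+1})$ be the cobar complex of $(E_n)_*E_n$.
Its terms are flat over $(E_n)_*$ and $I_k$ is invariant. By Lemma
\ref{lem:completion}, the $E_2$-term is the cohomology of the $I_k$-adic completion
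$\widehat C^\bullet$. This has a complete Hausdorff filtration by the subcomplexes
$F^j=\ker(\widehat C^\bullet\to C^\bullet/I_k^jC^\bullet)$. The quotient
$F^j/F^{j+1}$ is the cobar complex of $(E_n)_*\otimes_{BP_*}N_j$, where
$N_j=I_k^j/I_k^{j+1}$ is formed in $BP_*$ and is free over $BP_*/I_k$.

The categories of $(E_n)_*E_n$-comodules and $\Gamma$-comodules are equivalent,
compatibly with base change from $BP_*$ \cite[Theorems A and C]{HS05}. Therefore
\begin{equation}\label{eq:graded}
H^s(F^j/F^{j+1})\cong H^s(A\otimes_{BP_*}N_j).
\end{equation}
By Theorem \ref{thm:lazard} and the assumption on $p$, the group $S_h$ has
cohomological dimension $h^2$ for $\max(k,1)\le h\le n$. Proposition
\ref{prop:bound} shows that \eqref{eq:graded} is zero for $s>n^2+n-k$.

Let $z_0$ be a cocycle of such a degree $s$. Inductively we can write
$z_j=db_j+z_{j+1}$ with $b_j\in F^j$ and $z_{j+1}\in F^{j+1}$ a cocycle. The sum
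$\sum_jb_j$ converges, and its coboundary is $z_0$.
\end{proof}

\begin{rem}
The right side of \eqref{eq:graded} is concentrated in internal degrees divisible by
$2p-2$. The same approximation argument thus gives $E_2^{s,t}=0$ unless $2p-2$
divides $t$. If the hypothesis of Theorem \ref{thm:vanishing} holds and
$2p-2\ge n^2+n-k$, it follows that $E_2^{s,s-1}=0$ for all $s\ge2$. These are the
groups contributing in filtration at least $2$ to the descent spectral sequence for
the Picard group of $\Sp_{k,n}$. Their vanishing is what is needed for the
algebraicity statement of \cite[Theorem 1.3]{Heard}.
\end{rem}

\end{document}
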